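\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\brho}{\boldsymbol{\rho}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\title[Partial H\"older continuity and Lipschitz targets]{Partial H\"older continuity for $Q$-valued $p$-energy minimizing maps into Lipschitz targets}
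\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $Q$-valued maps from an open subset of $\R^N$ into a closed set $\MN\subset\R^m$ that locally minimize the $p$-Dirichlet integral, $1<p<\infty$. If $\MN$ is a compact $C^1$ submanifold, or more generally a neighbourhood retract with Lipschitz constant close to one, a minimizer is H\"older continuous outside a closed $(N-\lfloor p\rfloor-1)$-rectifiable set of locally finite measure. This dimension is optimal.

For an arbitrary compact Lipschitz submanifold, a minimizer is still H\"older continuous in the mean at every point outside a set of that dimension. Continuity itself is lost: we construct a Dirichlet minimizer into such a manifold that is nowhere continuous.
\end{abstract}

\maketitle

\section*{Introduction}

The theory of $Q$-valued functions goes back to F.~Almgren \cite{Alm}, and we use it in the form given by C.~De Lellis and E.~Spadaro \cite{DS}. One of its basic results is the H\"older continuity of Dirichlet minimizers with values in $\A_Q(\R^m)$. For curved targets the classical substitute is the partial regularity theorem of R.~Schoen and K.~Uhlenbeck \cite{SU}. J.~Hirsch \cite[Theorem 0.1]{Hir} established its multivalued version: a $Q$-valued Dirichlet minimizer into a smooth compact manifold is of class $C^{0,\alpha}$, $\alpha=\alpha(N,Q)$, outside a closed set of dimension at most $N-3$. Spheres had been treated by W.~Zhu \cite{Zhu}. Hirsch, S.~Stuvard and D.~Valtorta \cite{HSV} later showed that this set is rectifiable and satisfies a Minkowski estimate.

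The extension to the $p$-Dirichlet integral is proposed as a problem in \cite{Hir}. For linear targets, H\"older continuity is due to P.~Bouafia, T.~De Pauw and C.~Wang \cite{BDW}. For $Q=1$ and smooth targets, partial regularity was proved in \cite{HL,Luc}, and quantitative estimates of the singular set in \cite{NVV,Ved}. For $Q=1$ and $p=2$, certain piecewise regular Lipschitz targets are covered by \cite{Wang}.

In this paper we extend the theorem of \cite{Hir} to all $p$ and examine how much regularity of the target it needs. Everything below applies to both energies
\begin{equation}\label{eq:energies}
\int\Bigl(\sum_{l=1}^Q|Du_l|^2\Bigr)^{p/2}\qquad\text{and}\qquad\int\sum_{l=1}^Q|Du_l|^p .
\end{equation}
A closed set $\MN\subset\R^m$ is called an \emph{$L$-retract} if some neighbourhood $\MN_\ell=\{\dist(\cdot,\MN)<\ell\}$ admits an $L$-Lipschitz retraction $\Pi$ onto $\MN$. A compact $C^1$ submanifold is an $L$-retract for every $L>1$. Throughout, $N\ge2$ and $k=\lfloor p\rfloor$.

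\begin{theorem}\label{thm:1}
Let $1<p<\infty$. There are $\alpha,\kappa>0$, depending only on $N,p,Q$, with the following property. Let $\Omega\subset\R^N$ be open, let $\MN$ be a $(1+\kappa)$-retract, and let $u\in W^{1,p}_{loc}(\Omega,\A_Q(\MN))$ locally minimize one of the energies \eqref{eq:energies}. Then $u\in C^{0,\alpha}_{loc}(\Omega')$ for an open set $\Omega'\subset\Omega$ such that:
\begin{itemize}
\item[(i)] if $p\ge N$, then $\Omega'=\Omega$;
\item[(ii)] if $p<N$, then $\Omega\setminus\Omega'$ is countably $(N-k-1)$-rectifiable. Moreover, if $\overline{B_2}\subset\Omega$ and the energy of $u$ in $B_2$ is at most $\Lambda$, then
\[
\bigl|\{x:\dist(x,B_1\setminus\Omega')<r\}\bigr|\le C(N,p,Q,\MN,\Lambda)\,r^{k+1}\qquad(0<r\le1).
\]
\end{itemize}
\end{theorem}

For $p=2$ and smooth $\MN$ this recovers the theorems of \cite{Hir,HSV} quoted above. One would like to drop the restriction on the Lipschitz constant. The dimension bound survives, provided continuity is understood in the mean.

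\begin{theorem}\label{thm:2}
Let $1<p<N$, and let $\MN$ be an $L$-retract for some $L$. If $p$ is not an integer, $\MN$ may be any closed set. Let $u\in W^{1,p}_{loc}(\Omega,\A_Q(\MN))$ be a local minimizer. Then for every $y\in\Omega$ outside a set of Hausdorff dimension at most $N-k-1$ there are $T_y\in\A_Q(\MN)$ and $\alpha_y,C_y>0$ such that
\begin{equation}\label{eq:mean}
\fint_{B_r(y)}\G(u,T_y)^p\le C_y\,r^{p\alpha_y}\qquad\text{for all small }r .
\end{equation}
\end{theorem}

The dimension $N-k-1$ is optimal in both theorems, see Remark \ref{rem:sharp}. In the usual sense, partial regularity fails completely for Lipschitz targets.

\begin{theorem}\label{thm:3}
Let $p=2$, $N\ge3$ and $Q\ge1$. There are a compact four-dimensional Lipschitz submanifold $\MN\subset\R^{29}$ without boundary, and a Dirichlet minimizer $u$ from a ball of $\R^N$ into $\A_Q(\MN)$, such that no representative of $u$ is continuous at any point. For $Q=1$, $\MN$ is the graph of a Lipschitz function over a flat torus. For $Q>1$ it consists of two such graphs.
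\end{theorem}

As far as we know, Theorems \ref{thm:2} and \ref{thm:3} are new even for $Q=1$ and $p=2$. The latter may be compared with T.~Rivi\`ere's everywhere discontinuous weakly harmonic maps into spheres \cite{Riv}, which are not minimizing. We prove it only for $p=2$, and we do not determine the largest admissible $\kappa$. The branch set inside $\Omega'$ is not studied here.

As in \cite{Hir}, minimality is exploited through the lemma of S.~Luckhaus. We then obtain the energy decay from an explicit competitor instead of a blow-up. Controlling the distance to planes by the monotonicity formula is an idea of A.~Naber and D.~Valtorta \cite{NV}. Their Reifenberg theorem and covering argument are replaced here by a short entropy computation. The special role of non-integer $p$ was observed in \cite{NVV}. The counterexample uses the averaging argument of R.~Hardt and F.-H.~Lin \cite{HL}.

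The paper is organized as follows. Sections \ref{sec:def} and \ref{sec:var} contain the definitions and the monotonicity formula. Section \ref{sec:luck} rules out concentration of energy, and section \ref{sec:eps} proves the $\epsilon$-regularity lemma. Theorems \ref{thm:1} and \ref{thm:2} are completed in section \ref{sec:sing}, and Theorem \ref{thm:3} is proved in section \ref{sec:ex}. Appendix \ref{app:Q} collects facts on $Q$-valued functions, and appendix \ref{app:ent} contains the entropy bound.

\tableofcontents

\section{Definition of $p$-energy minimizing maps}\label{sec:def}

Let $\MN\subset\R^m$ be closed. The space $W^{1,p}_{loc}(\Omega,\A_Q(\MN))$ consists of the maps $u=\sum_l\llbracket u_l\rrbracket$ in $W^{1,p}_{loc}(\Omega,\A_Q(\R^m))$ whose values lie in $\MN$ almost everywhere. Fix $q\in\{2,p\}$ and put
\[
e(u)=\Bigl(\sum_l|Du_l|^q\Bigr)^{p/q}.
\]
This is comparable to $|Du|^p$, with constants depending only on $p$ and $Q$.

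\begin{definition}
A map $u\in W^{1,p}_{loc}(\Omega,\A_Q(\MN))$ is a \emph{minimizer} if $\int_Be(u)\le\int_Be(v)$ for every ball $B\Subset\Omega$ and every $v$ in the same class that agrees with $u$ outside a compact subset of $B$. For $B_r(y)\Subset\Omega$ we write
\[
E(y,r)=r^{p-N}\int_{B_r(y)}e(u).
\]
\end{definition}

\begin{remark}
The following sets are $L$-retracts for every $L>1$.
\begin{itemize}
\item[(i)] Compact $C^1$ submanifolds without boundary. Projecting along a $C^1$ approximation of the field of normal spaces gives a $C^1$ retraction whose differential has norm close to one near $\MN$.
\item[(ii)] Sets of positive reach \cite[Theorem 4.8]{Fed}, such as closed convex sets and compact $C^2$ submanifolds with boundary.
\end{itemize}
The graph of an entire $\lambda$-Lipschitz function is a $\sqrt{1+\lambda^2}$-retract.
\end{remark}

\begin{remark}\label{rem:new}
Two operations produce new minimizers. First, if $v$ is a minimizer, then so is $(x,x')\mapsto v(x)$, as one sees by slicing. Second, let $v$ be a single valued minimizer into a compact set $\MN$, and let $c$ be a point of a disjoint translate $\MN'$ of $\MN$. Then $\llbracket v\rrbracket+(Q-1)\llbracket c\rrbracket$ is a minimizer into $\MN\cup\MN'$. Indeed, the number of values of a competitor that lie in $\MN$ is an integer valued Sobolev function, and hence is constant.
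\end{remark}

For $p>N$, Theorem \ref{thm:1} follows from the Sobolev embedding. From now on $1<p\le N$, $u$ is a minimizer, and $e=e(u)$.

\section{The variational equation and the monotonicity formula}\label{sec:var}

Consider the nonnegative symmetric $N\times N$ matrix
\[
A=e^{1-q/p}\sum_l|Du_l|^{q-2}Du_l^{T}Du_l ,\qquad \tr A=e,
\]
where terms with $Du_l=0$ are omitted. For a unit vector $\nu$ and every $l$ we have
\begin{equation}\label{eq:dir}
|D_\nu u_l|^p\le\bigl(e\,A(\nu,\nu)\bigr)^{1/2}.
\end{equation}
To see this, assume by homogeneity that $e=1$. Then $|D_\nu u_l|\le|Du_l|\le1$, and so $A(\nu,\nu)\ge|D_\nu u_l|^{\max(2,q)}\ge|D_\nu u_l|^{2p}$.

Composing $u$ with the flow of a vector field $X\in C^1_c(\Omega,\R^N)$ and differentiating the energy gives
\begin{equation}\label{eq:inner}
\int e\Div X-p\,A:DX=0 .
\end{equation}
By mollification this extends to compactly supported Lipschitz fields. The fields $X=\phi(|x-y|)(x-y)$ yield in the usual way the monotonicity formula
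\begin{equation}\label{eq:mon}
E(y,r)-E(y,s)=p\int_{B_r(y)\setminus B_s(y)}|x-y|^{p-N-2}A(x-y,x-y)\,dx .
\end{equation}
Hence the density $\Theta_u(y)=\lim_{r\to0}E(y,r)$ exists and is upper semicontinuous.

\begin{definition}
Let $0<\delta\le\frac14$. A ball $B_r(y)\Subset\Omega$ is \emph{$\delta$-pinched} if
\[
E(y,\delta r)\ge(1-\delta)E(y,r)>0 .
\]
\end{definition}

Suppose that $B_1$ is $\delta$-pinched and $E_0=E(0,1)$. Use \eqref{eq:mon} outside $B_\delta$ and $A(x,x)\le\delta^2e$ inside. Together with \eqref{eq:dir} this gives
\begin{equation}\label{eq:pinch}
\int_{B_1}A(x,x)\le2\delta E_0,\qquad\int_{B_1\setminus B_{1/2}}|\partial_ru|^p\le C(p,Q)\,\delta^{1/2}E_0 .
\end{equation}

\section{The Luckhaus lemma and concentration of energy}\label{sec:luck}

We use the following form of \cite[Lemma 1]{Luc}.

\begin{lemma}\label{lem:luck}
There are $\gamma,C>0$, depending on $N,p,n$, with the following property. Let $0<\epsilon<\lambda<\frac12$, and let $f,g\in W^{1,p}(\Sp^{N-1},\R^n)$ satisfy
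\[
\int_{\Sp^{N-1}}|Df|^p+|Dg|^p+\epsilon^{-p}|f-g|^p\le K^p .
\]
Then there is $\varphi\in W^{1,p}(B_1\setminus B_{1-\lambda},\R^n)$, with traces $f$ on $\partial B_1$ and $g(\cdot/(1-\lambda))$ on $\partial B_{1-\lambda}$, such that $\int|D\varphi|^p\le C\lambda K^p$. Its values lie within distance $C\lambda^{-N}\epsilon^\gamma K$ of the union of the ranges of $f$ and $g$.
\end{lemma}

In the rest of this section $\MN$ is an $L$-retract.

\begin{lemma}\label{lem:comp}
For all $\Lambda,M,\lambda,h>0$ there is $\epsilon>0$, depending also on $N,p,Q,\MN$, such that the following holds. Let $\overline{B_1}\subset\Omega$, $0<E_0=E(0,1)\le\Lambda$ and $\frac12\le a\le1-h$. If $w\in W^{1,p}(B_1,\A_Q(\MN))$ satisfies
\[
\int_{B_1}e(w)\le ME_0,\qquad\int_{B_{a+h}\setminus B_a}\G(u,w)^p\le\epsilon^pE_0,
\]
then $\int_{B_a}e\le\int_{B_{a+h}}e(w)+\lambda E_0$.
\end{lemma}

\begin{proof}
Let $\bxi$ and $\brho$ be Almgren's embedding and retraction (appendix \ref{app:Q}). For some $r\in(a,a+h)$ the maps $f=\bxi\circ u(r\,\cdot)$ and $g=\bxi\circ w(r\,\cdot)$ satisfy the hypothesis of Lemma \ref{lem:luck} with $K^p=C_1E_0$, where $C_1$ does not depend on $\epsilon$. Apply that lemma with a thickness $\lambda'$. If $\epsilon$ is small in terms of $\lambda'$ and the data, all values of $\brho\circ\varphi$ lie in $\MN_\ell$.

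Define a competitor as $u$ outside $B_r$, as $\Pi(\brho\circ\varphi(\cdot/r))$ on $B_r\setminus B_{(1-\lambda')r}$, and as $w(\cdot/(1-\lambda'))$ on $B_{(1-\lambda')r}$. Minimality gives
\[
\int_{B_r}e\le(1-\lambda')^{N-p}\int_{B_r}e(w)+CC_1\lambda'E_0 .
\]
It remains to choose $\lambda'$ with $CC_1\lambda'\le\lambda$.
\end{proof}

\begin{lemma}\label{lem:nc}
\begin{itemize}
\item[(i)] For every $\Lambda>0$ there is $\delta_1=\delta_1(N,p,Q,\MN,\Lambda)>0$ such that
\[
E(y,r)\le\Lambda\quad\text{and}\quad r^{1-N}\int_{B_r(y)}|Du|\le\delta_1E(y,r)^{1/p}
\]
imply $E(y,r/2)\le\frac12E(y,r)$.
\item[(ii)] If $L\le2$ and $\Lambda\le\epsilon_1$, for a suitable $\epsilon_1=\epsilon_1(N,p,Q,\MN)>0$, then $\delta_1$ can be chosen depending only on $N,p,Q$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale to $B_1$ and assume $E_0=E(0,1)>0$. Let $T\in\A_Q(\MN)$ and $p^*>p$ be as in Lemma \ref{lem:poinc}. Interpolation between $L^1$ and $L^{p^*}$ gives
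\begin{equation}\label{eq:close}
\int_{B_1}\G(u,T)^p\le C\delta_1^\vartheta E_0,\qquad\int_{B_1}\G(u,T)^{p^*}\le CE_0^{p^*/p},
\end{equation}
where $C$ and $\vartheta>0$ depend only on $N,p,Q$. Part (i) follows from Lemma \ref{lem:comp} with $w\equiv T$, $a=h=\frac12$ and $\lambda=2^{-N-1}$.

In the proof of (ii), constants $C$ depend only on $N,p,Q$. Let $h=1/(4J)$ with $J\in\N$. Splitting $B_1\setminus B_{1/2}$ into $J$ annuli, we find one, $B_{a+h}\setminus B_{a-h}$, that carries energy at most $4hE_0$. Choose a function $\eta:B_1\to[0,1]$ with $\eta=0$ on $B_{a-h}$, $\eta=1$ outside $B_a$ and $|D\eta|\le1/h$. Let $\chi(t)=\min(1,(2-t)_+)$, and let $H$ be the contraction to $T$ from Lemma \ref{lem:contr}. Put
\[
w=\Pi\bigl(H(\zeta,u)\bigr),\qquad\zeta=\eta\,\chi\bigl(\G(u,T)/\ell'\bigr).
\]
Since $\G(H(\zeta,u),T)\le C\ell'$, this is well defined if $\ell'$ is a small multiple of $\ell$. We have $w=T$ on $B_{a-h}$, and everywhere
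\[
|Dw|\le C|Du|+Ch^{-1}\G(u,T),\qquad\G(u,w)\le C\G(u,T).
\]
Outside $B_a$, the maps $w$ and $u$ agree wherever $\G(u,T)\le\ell'$. By \eqref{eq:close},
\[
\int_{B_1\setminus B_a}\G(u,w)^p\le C(\ell')^{p-p^*}E_0^{p^*/p}.
\]
The exponent $p^*/p$ exceeds one. So if $\epsilon_1$ is small in terms of $h$ and the data, Lemma \ref{lem:comp} applies with $\lambda=h$ and yields
\[
\int_{B_{1/2}}e\le C\bigl(h+h^{-p}\delta_1^\vartheta\bigr)E_0 .
\]
Choose first $h$ and then $\delta_1$ small, in terms of $N,p,Q$ only.
\end{proof}

\section{The $\epsilon$-H\"older regularity lemma}\label{sec:eps}

\begin{lemma}\label{lem:eps}
There are $\kappa,\delta,\alpha>0$, depending only on $N,p,Q$, such that for every $(1+\kappa)$-retract $\MN$ there is $\epsilon_0>0$ with the following properties.
\begin{itemize}
\item[(i)] No ball with $E(y,r)\le\epsilon_0$ is $\delta$-pinched.
\item[(ii)] If $E(y_0,2R)\le2^{-N}\epsilon_0$, then $u\in C^{0,\alpha}_{loc}(B_R(y_0))$.
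\end{itemize}
\end{lemma}

\begin{proof}
Constants $C$ depend only on $N,p,Q$. Suppose that $B_1$ is $\delta$-pinched and $E_0=\sigma^p=E(0,1)\le\epsilon_0$. Let $T=\sum_j\llbracket t_j\rrbracket$ be as in Lemma \ref{lem:poinc}. For a large number $K$ put $\varrho=K\sigma$ and $G=\{x\in B_{1/2}:\G(u(x),T)\le\varrho\}$. Then $|B_{1/2}\setminus G|\le C/K$. We shall show that $G$ carries little energy.

The vector field
\[
Y(z)=\frac1Q\sum_{j=1}^Q\frac{\varrho\,(z-t_j)}{\sqrt{\varrho^2+|z-t_j|^2}}
\]
on $\R^m$ is a gradient, and it satisfies $|Y|\le\varrho$ and $0\le DY\le I$. On $\bigcup_j\overline{B_\varrho(t_j)}$ we have $DY\ge\frac1{3Q}I$. Take a radial function $\eta\in C^1_c(B_1,[0,1])$ with $\eta=1$ on $B_{1/2}$ and $|D\eta|\le4$. For $0<t\le1/K$ let
\[
w=\sum_l\llbracket u_l-t\eta Y(u_l)\rrbracket .
\]
If $K\epsilon_0^{1/p}<\ell$, then $\Pi(w)$ is a competitor, and therefore
\begin{equation}\label{eq:low}
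\int_{B_1}e(w)\ge(1+\kappa)^{-p}E_0\ge(1-p\kappa)E_0 .
\end{equation}

On $B_{1/2}$ we have $Dw_l=(I-tDY(u_l))Du_l$, so that
\begin{equation}\label{eq:in}
\int_{B_{1/2}}e(w)\le\int_{B_{1/2}}e-\frac t{3Q}\int_Ge .
\end{equation}
On $U=B_1\setminus B_{1/2}$ we separate the tangential and radial derivatives:
\[
|D_\tau w_l|\le|Du_l|,\qquad|\partial_rw_l|\le|\partial_ru_l|+4t\varrho .
\]
Let $\|\cdot\|$ be the norm of $L^p(U,\ell^q)$ and let $s=\min(2,p)>1$. We have $|Dw_l|^s\le|D_\tau w_l|^s+|\partial_rw_l|^s$. The triangle inequality in $L^{p/s}(U,\ell^{q/s})$ and \eqref{eq:pinch} give
\[
\|Dw\|^s\le\|Du\|^s+\|\partial_rw\|^s\le\|Du\|^s+C\bigl(\delta^{1/(2p)}+tK\bigr)^s\sigma^s .
\]
Raise this to the power $p/s\ge1$, using $\|Du\|\le\sigma$. We obtain
\begin{equation}\label{eq:out}
\int_Ue(w)\le\int_Ue+C\bigl(\delta^{1/(2p)}+tK\bigr)^sE_0 .
\end{equation}

By \eqref{eq:low}, \eqref{eq:in} and \eqref{eq:out},
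\[
\int_Ge\le\omega E_0,\qquad\omega=Ct^{-1}\bigl(\kappa+\delta^{s/(2p)}\bigr)+Ct^{s-1}K^s .
\]
H\"older's inequality on $G$ and on its complement now gives
\[
\int_{B_{1/2}}|Du|\le C\bigl(\omega^{1/p}+K^{1/p-1}\bigr)\sigma .
\]
Choose $K$ large, then $t$ small, and then $\kappa$ and $\delta$ small, all in terms of $N,p,Q$. We have $E_0/2\le E(0,\frac12)\le\epsilon_0$. So if $\epsilon_0\le\epsilon_1$, Lemma \ref{lem:nc}(ii) applies to $B_{1/2}$ and gives $E(0,\frac14)\le E_0/2$. This contradicts the pinching and proves (i).

Under the hypothesis of (ii), $E(y,R)\le\epsilon_0$ for all $y\in B_R(y_0)$. Iterating (i) gives $E(y,r)\le C\epsilon_0(r/R)^{p\alpha}$ for $r\le R$, where $\delta^{p\alpha}=1-\delta$. Morrey's lemma, applied to $\bxi\circ u$, concludes the proof.
\end{proof}

\section{Properties of the singular set}\label{sec:sing}

In this section $p<N$ and $d=N-k-1$. The target is as in Theorem \ref{thm:2}, and no smallness of $L$ is assumed. Fix $\Lambda>0$.

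\subsection{Approximating planes}
For a subspace $V\subset\R^N$, let $\tr_VA$ be the trace of the quadratic form $A$ restricted to $V$.

\begin{lemma}\label{lem:nd}
There is $\delta=\delta(N,p,Q,\MN,\Lambda)>0$ such that, if $B_r(y)$ is $\delta$-pinched and $E(y,r)\le\Lambda$, then
\[
r^{p-N}\int_{B_r(y)}\tr_VA\ge\delta E(y,r)\qquad\text{whenever }\dim V=d+1 .
\]
\end{lemma}

\begin{proof}
Rescale to $B_1$, put $E_0=E(0,1)$, and suppose that the inequality fails for some $V$. Let $x'$ be the projection of $x$ onto the $k$-dimensional space $V^\perp$. Testing \eqref{eq:inner} with $X=(1-|x|^2)_+\,x'$ gives
\[
\int_{B_1}\bigl[(p-k)(1-|x|^2)+2|x'|^2\bigr]e=p\int_{B_1}(1-|x|^2)\tr_VA+2A(x',x).
\]
We have $A(x',x)\le(eA(x,x))^{1/2}$. By \eqref{eq:pinch}, the right side is therefore at most $C\delta^{1/2}E_0$.

If $p>k$, it follows that $E(0,\frac12)\le C(N,p)\delta^{1/2}E_0$. For small $\delta$ this contradicts the pinching.

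If $p=k$, we get $\int_{B_1}|x'|^2e\le C\delta^{1/2}E_0$. H\"older's inequality on $\{|x'|\le t\}$ and on its complement gives
\[
\int_{B_1}|Du|\le C\bigl(t^{k(1-1/p)}+(\delta^{1/2}t^{-2})^{1/p}\bigr)E_0^{1/p}.
\]
With $t=\delta^{1/8}$ and $\delta$ small, Lemma \ref{lem:nc}(i) contradicts the pinching.
\end{proof}

Let $0<r\le R$, $0<\tau<1$ and $0<E_0\le\Lambda$. We consider sets $Z$, contained in a closed ball of radius $R$, such that
\begin{equation}\label{eq:Z}
B_{3R}(y)\Subset\Omega,\qquad E(y,r)\ge\tau E_0,\qquad E(y,3R)\le E_0\qquad\text{for all }y\in Z .
\end{equation}
In the next two lemmas, constants depend only on $N,p,\tau$ and the number $\delta$ of Lemma \ref{lem:nd}. In particular they do not depend on $E_0$, $r$ or $R$.

\begin{lemma}\label{lem:plane}
There is $C_*\ge1$ such that for $a\in Z$ and $C_*r\le s\le R$ there is an affine $d$-plane $W_{a,s}$ with
\[
\dist(y,W_{a,s})^2\le\frac{C}{E_0}\,s^{p-N}\int_{B_s(a)}A(x-y,x-y)\,dx\qquad\text{for all }y\in\R^N .
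\]
\end{lemma}

\begin{proof}
Choose $J$ with $(1-\delta)^J<\tau$, and let $C_*=\delta^{-J}$. By \eqref{eq:Z}, one of the balls $B_{\delta^js}(a)$, $0\le j<J$, is $\delta$-pinched. Lemma \ref{lem:nd} shows that the matrix $M=s^{p-N}\int_{B_s(a)}A$ satisfies $\tr_VM\ge E_0/C$ whenever $\dim V=d+1$. Hence all eigenvalues of $M$, apart from the $d$ smallest, are at least $E_0/C$. Let $V_0$ be spanned by $d$ eigenvectors belonging to the smallest ones.

The quadratic polynomial $P(y)=s^{p-N}\int_{B_s(a)}A(x-y,x-y)\,dx$ is nonnegative, so it has a minimum point $y_0$. Then $P(y)\ge M(y-y_0,y-y_0)$, and we may take $W_{a,s}=y_0+V_0$.
\end{proof}

\subsection{Size and rectifiability}

\begin{lemma}\label{lem:count}
A subset $S\subset Z$ whose points have mutual distances at least $r$ has at most $C(R/r)^d$ elements.
\end{lemma}

\begin{proof}
We may assume that $R=1$ and $\emptyset\ne S\subset\overline{B_1}$. For $y\in Z$ and $\varrho>0$ put
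\[
D(y,\varrho)=\varrho^{p-N-2}\int_{B_{\min(\varrho,3)}(y)}A(x-y,x-y)\,dx .
\]
Fubini's theorem and \eqref{eq:mon} give
\begin{equation}\label{eq:D}
\int_0^\infty D(y,\varrho)\,\frac{d\varrho}\varrho\le E(y,3)\le E_0 .
\end{equation}

We estimate the function $\beta$ of Lemma \ref{lem:ent}. Let $C_*r\le s\le1$ and $x\in\R^N$, and let $a\in S$ be a point nearest to $x$. Every $y\in S$ satisfies $|y-a|\le\min(2|x-y|,2)$. So $B_s(a)\subset B_{\min(\varrho,3)}(y)$ with $\varrho=s+2|x-y|$, and Lemma \ref{lem:plane} gives
\[
s^{-2}\dist(y,W_{a,s})^2\le CE_0^{-1}(\varrho/s)^{N-p+2}D(y,\varrho).
\]
Insert this into the definition of $\beta$, and substitute $x=y+sz$ in the term belonging to $y$. With $\gamma_1$ the standard Gaussian density,
\[
\beta(s)\le\frac C{E_0\,\#S}\sum_{y\in S}\int_{\R^N}\gamma_1(z)(1+2|z|)^{N-p+2}D\bigl(y,(1+2|z|)s\bigr)\,dz .
\]
By \eqref{eq:D}, the integral of the right side against $ds/s$ is at most $C$. For $r\le s\le C_*r$ we use $\beta\le N$. Thus $\int_r^1\beta(s)\,ds/s\le C$, and Lemma \ref{lem:ent} gives the claim.
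\end{proof}

\begin{lemma}\label{lem:rect}
For every $\epsilon>0$ the set $\{\Theta_u\ge\epsilon\}$ is countably $d$-rectifiable and has locally finite $\mathcal H^d$ measure.
\end{lemma}

\begin{proof}
Let $Z$ be the intersection of this set with a small closed ball, and rescale so that the radius is $R=1$. For suitable $\Lambda,E_0,\tau$, condition \eqref{eq:Z} holds for all $r\le1$. Apply Lemma \ref{lem:count} to $Z\cap B_s(y)$ with $R=s$, and let $r\to0$. It follows that $\mu=\mathcal H^d\llcorner Z$ satisfies $\mu(B_s(y))\le Cs^d$ for all $y$ and all $s\le1$. For $d=0$ we are done.

For $d\ge1$ put
\[
b(a,s)=\inf_Ws^{-d-2}\int_{B_s(a)}\dist(y,W)^2\,d\mu(y),
\]
where $W$ runs over the affine $d$-planes. By the theorem of J.~Azzam and X.~Tolsa \cite{AT}, a Borel set $Z$ of finite $\mathcal H^d$ measure is countably $d$-rectifiable if $\int_0^1b(a,s)\,ds/s<\infty$ for $\mu$-a.e.\ $a$. Lemma \ref{lem:plane} gives
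\[
b(a,s)\le CE_0^{-1}s^{-d}\int_{B_s(a)}D(y,2s)\,d\mu(y)\qquad(a\in Z).
\]
By Fubini's theorem, the bound on $\mu$ and \eqref{eq:D}, we get $\int\!\int_0^1b(a,s)\frac{ds}s\,d\mu(a)\le C\mu(Z)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $\Omega'=\{\Theta_u<2^{-N}\epsilon_0\}$. This set is open, and $u\in C^{0,\alpha}_{loc}(\Omega')$ by Lemma \ref{lem:eps}. If $p=N$, then $\Theta_u\equiv0$ and $\Omega'=\Omega$.

If $p<N$, rectifiability is Lemma \ref{lem:rect}. For the volume bound, cover $B_1$ by boundedly many balls of radius $R=\frac14$. For $y\in B_1$ we have $E(y,3R)\le E(y,1)\le\Lambda$. By Lemma \ref{lem:count}, for $r\le R$ a maximal $r$-separated subset of $B_1\setminus\Omega'$ has at most $Cr^{-d}$ points. The balls of radius $2r$ around them cover the $r$-neighbourhood of $B_1\setminus\Omega'$, and $N-d=k+1$. For $r>R$ the bound is trivial.
\end{proof}

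\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $F_0$ be a closed cube whose distance to $\R^N\setminus\Omega$ exceeds $3\diam F_0$. For a cube $F\subset F_0$ put
\[
E(F)=\sup_{y\in F}E(y,3\diam F),
\]
and let $\Lambda=1+E(F_0)$. Divide $F$ into $b^N$ congruent cubes $F'$, where $b\ge3$. By monotonicity $E(F')\le E(F)$. Apply Lemma \ref{lem:count} with $R=\diam F$, $r=3R/b$, $E_0=E(F)$ and $\tau=\frac12$. It shows that at most $C_1b^d$ of the cubes satisfy $E(F')>\frac12E(F)$, where $C_1$ is independent of $F$ and $b$.

Given $\eta>0$, choose $b$ with $b^\eta\ge C_1+1$, and $\gamma$ with $2^\gamma\ge b^N$. Then
\[
\sum_{F'}E(F')^\gamma\le\bigl(C_1b^d+b^N2^{-\gamma}\bigr)E(F)^\gamma\le b^{d+\eta}E(F)^\gamma .
\]
Iterate this subdivision and put $\alpha=\eta/(p\gamma)$. At most $\Lambda^\gamma b^{j(d+2\eta)}$ cubes $F$ of generation $j$ satisfy $E(F)>b^{-jp\alpha}$. The set $Z_\eta$ of points that lie in such cubes for infinitely many $j$ therefore has dimension at most $d+2\eta$. Hence $\bigcap_\eta Z_\eta$ has dimension at most $d$.

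If $y\in F_0\setminus Z_\eta$, then $E(y,r)\le C_yr^{p\alpha}$ for small $r$. Lemma \ref{lem:poinc} provides $T_j\in\A_Q(\MN)$ with $\fint_{B_{2^{-j}}(y)}\G(u,T_j)^p\le C2^{-jp\alpha}$. It follows that $\G(T_j,T_{j+1})\le C2^{-j\alpha}$, and $T_y=\lim T_j$ satisfies \eqref{eq:mean}. Countably many cubes $F_0$ cover $\Omega$.
\end{proof}

\begin{remark}\label{rem:sharp}
Since $p<k+1$, there is a single valued $p$-minimizer from the unit ball of $\R^{k+1}$ to $\Sp^k$ whose boundary values are the identity. It is continuous near the boundary \cite{HL}, so by degree theory it has an interior discontinuity. By Remark \ref{rem:new} we obtain, for every $Q$, a minimizer into two disjoint spheres that is discontinuous along an $(N-k-1)$-plane.

On this plane $\Theta_u>0$, by Lemma \ref{lem:eps}. On the other hand, \eqref{eq:mean} forces $\Theta_u(y)=0$, by Lemma \ref{lem:comp} with $w\equiv T_y$. So the dimension is optimal in Theorems \ref{thm:1} and \ref{thm:2}.
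\end{remark}

\section{A nowhere continuous minimizer}\label{sec:ex}

By Remark \ref{rem:new} it suffices to prove Theorem \ref{thm:3} for $N=3$ and $Q=1$. We change the metric of a torus inside thin tubes, in infinitely many steps. Each tube is too expensive to enter, so it forces a singularity. The metric then pushes the values near that singularity along the tube to a prescribed height.

\subsection{Graphs over a torus}
Let $\T=\R^4/\Z^4$ carry the flat metric $g_0$, and let $\iota:\T\to\R^8$ embed it isometrically as a product of circles. We identify functions on $\T$ with periodic functions on $\R^4$. Points and maps are written $w=(z,h)$, with $z\in\R^3$ and $h\in\R$.

Let $B$ be the unit ball of $\R^3$. For a Lipschitz map $G:\T\to\R^{21}$ let $\MN_G=(\iota,G)(\T)\subset\R^{29}$ and
\[
\mm(G)=\min\Bigl\{\int_B|Dw|^2+|D(G\circ w)|^2\ :\ w\in W^{1,2}(B,\R^4),\ w=(x,0)\text{ on }\partial B\Bigr\}.
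\]
We call the maps attaining this minimum \emph{$G$-minimizers}. A $W^{1,2}$ map from $B$ to $\T$ has a $W^{1,2}$ lift to $\R^4$ \cite{BZ}. Hence a $G$-minimizer $w$ yields a minimizer $(\iota,G)\circ w$ with values in $\MN_G$.

\begin{lemma}\label{lem:stab}
Let $G_i\to G$ uniformly, with bounded Lipschitz constants. Then $\mm(G)\le\liminf\mm(G_i)$. If also $\limsup\mm(G_i)\le\mm(G)$, then every sequence of $G_i$-minimizers has a subsequence that converges strongly in $W^{1,2}$ to a $G$-minimizer.
\end{lemma}

\begin{proof}
Along a subsequence, $(w_i,G_i\circ w_i)\rightharpoonup(w,G\circ w)$ weakly in $W^{1,2}$. The first claim follows by lower semicontinuity. Under the additional hypothesis $w$ is a $G$-minimizer and the norms of the gradients converge, so the convergence is strong.
\end{proof}

We shall use three classical results.
\begin{itemize}
\item[(a)] Let $g$ be a smooth metric on $\T$. A smooth map $\T\to\R^{21}$ whose pullback metric is strictly less than $g$ is a uniform limit of smooth isometric immersions of $(\T,g)$. This is Nash's theorem in the form of \cite[3.1.7]{Gro}.
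\item[(b)] A minimizer from $B$ into a smooth closed manifold is smooth outside a discrete set. At a singular point it has a nonconstant minimizing tangent map, which restricts to a smooth harmonic map on $\Sp^2$. Strong $W^{1,2}$ convergence of minimizers is $C^1$ convergence near regular points of the limit \cite{SU,Sim}. If the metric is real analytic, so is the minimizer on its regular set \cite{Mor}.
\item[(c)] If an $\R^4$-valued map $w$ minimizes the Dirichlet integral up to a factor $\Lambda$ on every subdomain, then
\[
\Bigl(\fint_{B_s(x)}|Dw|^{2+\gamma}\Bigr)^{2/(2+\gamma)}\le C\fint_{B_{2s}(x)}|Dw|^2,
\]
where $\gamma>0$ and $C$ depend only on $\Lambda$ \cite{GG}.
\end{itemize}

Next we fix a constant $\Lambda$. Take $\chi\in C_c^\infty(B_{1/2},[0,1])$ with $\chi=1$ on $B_{1/4}$. For $v\in B_{1/16}\subset\R^3$ define
\[
\Pi_v(z)=\frac{z-\chi(z)v}{|z-\chi(z)v|}\qquad(|z|\le1).
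\]
Since $|v|^{-2}$ is locally integrable in $\R^3$, there is an absolute constant $C_0$ such that, in operator norm,
\begin{equation}\label{eq:HL}
\fint_{B_{1/16}}|D\Pi_v(z)|^2\,dv\le\begin{cases}C_0,&|z|\le\frac12,\\ |z|^{-2},&\frac12\le|z|\le1.\end{cases}
\end{equation}
Choose a smooth function $c:[0,\infty)\to[1,\infty)$, constant near $0$ and equal to $1$ on $[2,\infty)$, such that
\begin{equation}\label{eq:c}
c(t)>C_0\,c(1)\ \text{ on }[0,\tfrac12],\qquad c(t)>t^{-2}c(1)\ \text{ on }[\tfrac12,1).
\end{equation}
Put $\Lambda=2\max c$.

For a smooth function $a:\T\to(1,\Lambda)$ let
\[
g_a=a\,|dz|^2+2\,dh^2 .
\]
A smooth map $G$ \emph{realizes} $a$ if its pullback metric is $g_a-g_0$. In this case $\Lip G\le\sqrt\Lambda$, and $G$-minimizers minimize $\int_Ba(w)|Dz|^2+2|Dh|^2$. We call $G$ \emph{admissible} if it realizes some $a$, and every $G$-minimizer has $\det Dz\ne0$ on a set of positive measure. For constant $a$ the only minimizer is $(x,0)$, so admissible maps exist by (a).

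We say that $G'$ is \emph{$\tau$-close to} $G$ if
\[
\Lip G'\le\sqrt\Lambda,\qquad\|G'-G\|_\infty\le\tau,\qquad\mm(G')\le\mm(G)+\tau .
\]
For an open ball $U\subset B$ and an open arc $I\subset\R/\Z$, we say that $w$ \emph{visits $I$ in $U$} if $\{x\in U:h(x)\in I\}$ has positive measure. This condition is open in $W^{1,2}$, and so is the condition on $\det Dz$. By Lemma \ref{lem:stab}, if one of them holds for all $G$-minimizers, then it holds for all $G'$-minimizers, provided $G'$ is $\tau$-close to $G$ and $\tau$ is small.

\subsection{The inductive step}

\begin{lemma}\label{lem:step}
Let $G$ be admissible, and let $U$, $I$ and $\tau>0$ be given. There is an admissible $G'$, $\tau$-close to $G$, such that every $G'$-minimizer visits $I$ in $U$.
\end{lemma}

\begin{proof}
Let $G$ realize $a$. We may assume that $a$ is real analytic. Indeed, approximate $a$ uniformly by trigonometric polynomials and apply (a) to $(1-\epsilon)G$, with $\epsilon\to0$. The resulting maps are arbitrarily close to $G$, and hence eventually admissible.

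\emph{Step 1: the axes.} By (b), a $G$-minimizer is real analytic on a connected open set of full measure. Therefore $\det Dz\ne0$ almost everywhere. In particular it has a regular point $x_0\in U$ with $\det Dz(x_0)\ne0$ and $z(x_0)\notin\partial B+\Z^3$. By (b), all nearby $G$-minimizers take the same value $z(x_0)$ at such a point. The set of $G$-minimizers is compact by Lemma \ref{lem:stab}. We obtain a discrete $\Z^3$-periodic set $P\subset\R^3\setminus\partial B$ such that every $G$-minimizer has a regular point $x_0\in U$ with
\begin{equation}\label{eq:x0}
z(x_0)\in P,\qquad\det Dz(x_0)\ne0 .
\end{equation}
Write $r=r(z)=\dist(z,P)$.

\emph{Step 2: the new metrics.} Choose a smooth function $b$ on $\R/\Z$ with $1<b<\min(2,\min a)$ and $b'>0$ outside $I$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $[0,4]$ and $\psi=1$ on $[5,\infty)$. For small $\rho>0$ put
\[
a_\rho=\bigl(1-\psi(r/\rho)\bigr)\,b(h)\,c(r/\rho)+\psi(r/\rho)\,a .
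\]
This function is smooth, takes values in $(1,\Lambda)$, and equals $a$ where $r\ge5\rho$.

Let $\phi$ be smooth, with $\phi=0$ on $[0,5\rho]$, $\phi(r)=r$ for $r\ge\sqrt\rho$, and $0\le\phi'\le1+o(1)$ as $\rho\to0$. Let $\Phi_\rho:\T\to\T$ preserve $h$ and replace $r$ by $\phi(r)$ along the rays issuing from $P$. The pullback metric of $G\circ\Phi_\rho$ equals $dh^2$ on $\{r\le5\rho\}$, and is at most $(1+o(1))(g_a-g_0)$ elsewhere. Applying (a) to $(1-o(1))\,G\circ\Phi_\rho$, we obtain maps $G_\rho$ that realize $a_\rho$ and converge uniformly to $G$.

Testing with a fixed $G$-minimizer gives $\limsup\mm(G_\rho)\le\mm(G)$. This follows by dominated convergence, because $Dz=0$ a.e.\ on $\{z\in P\}$. So for small $\rho$ the map $G_\rho$ is admissible and $\tau$-close to $G$.

Suppose that the lemma is false. Then along a sequence $\rho\to0$ there are $G_\rho$-minimizers $w_\rho=(z_\rho,h_\rho)$ with $h_\rho\notin I$ a.e.\ in $U$. By Lemma \ref{lem:stab} we may assume that they converge strongly to a $G$-minimizer $w=(z,h)$. Fix $x_0$ as in \eqref{eq:x0}.

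\emph{Step 3: $r(z_\rho)\ge\rho$ almost everywhere.} In each ball of radius $\rho$ centred in $P$, compose $z_\rho$ with the correspondingly translated and rescaled map $\Pi_v$. Leave $h_\rho$ unchanged. For a.e.\ $v$ the result lies in $W^{1,2}$. To see this, replace the denominator of $\Pi_v$ by its maximum with $\epsilon$, let $\epsilon\to0$, and use \eqref{eq:HL}. For small $\rho$ the boundary values do not change, since $P\cap\partial B=\emptyset$.

On the set $\{r(z_\rho)<\rho\}$ the weight $b(h_\rho)c(r/\rho)$ is replaced by $b(h_\rho)c(1)$. By \eqref{eq:HL} and \eqref{eq:c}, the average over $v$ of the new energy is strictly less than the old energy, unless $Dz_\rho=0$ a.e.\ on this set. So the latter holds. The function $(\rho-r(z_\rho))_+\in W^{1,2}_0(B)$ then has zero gradient, and vanishes.

\emph{Step 4: there is $s>0$ such that $w_\rho$ is smooth in $B_s(x_0)$ for all small $\rho$.} Constants in this step are independent of $s$ and $\rho$. Let $s$ be small. Since $w$ is smooth near $x_0$ and $w_\rho\to w$ strongly,
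\[
s^{-1}\int_{B_{2s}(x_0)}|Dw_\rho|^2\le Cs^2
\]
for all sufficiently small $\rho<s$.

Suppose that $w_\rho$ has a singular point in $B_s(x_0)$. A tangent map there lifts to a nonconstant harmonic map $\varphi:\Sp^2\to(\R^4,g_{a_\rho})$, whose $h$-component avoids $I$. By monotonicity its energy is at most $Cs^2$. Since $g_0\le g_{a_\rho}\le\Lambda g_0$, (c) applies to the homogeneous extension of $\varphi$. The Sobolev embedding on $\Sp^2$ then gives $\diam\varphi(\Sp^2)\le Cs$.

For every smooth vector field $X$ near the image, the first variation of the energy of $\varphi$ vanishes:
\[
\int_{\Sp^2}\tr\varphi^*(\mathcal L_Xg_{a_\rho})=0 .
\]
We reach a contradiction by finding $X$ whose Lie derivative $\mathcal L_Xg_{a_\rho}$ is positive definite on the image. If the image lies in $\{r>5\rho\}$, let $X$ be the position field centred at one of its points. Then $\mathcal L_Xg_a=2g_a+(Xa)|dz|^2$ and $|Xa|\le Cs$, which suffices.

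Otherwise the image lies within distance $Cs$ of a single axis. After a translation this is the axis $z=0$, so $r=|z|$. Let $h_0$ be the minimum of $h$ on the image. Take a smooth nondecreasing $\eta$ with $\eta=0$ on $[0,2]$ and $\eta=1$ on $[3,\infty)$, and put
\[
X=\eta(r/\rho)\,z\cdot\partial_z+(h-h_0+s)\,\partial_h .
\]
Then
\[
\mathcal L_Xg_{a_\rho}\ge\bigl(Xa_\rho+2\eta(r/\rho)a_\rho\bigr)|dz|^2+4\,dh^2 .
\]
At points of the image with $r\le4\rho$ we have $a_\rho=b(h)c(r/\rho)$. Since $\eta c'=0$ and $h\notin I$,
\[
Xa_\rho=(h-h_0+s)\,b'(h)\,c(r/\rho)>0 .
\]
At points with $r\ge4\rho$ we have $\eta=1$ and $a_\rho=(1-\psi)b+\psi a$. Since $\psi'\ge0$ and $a\ge b$, we get $\partial_ra_\rho\ge-C$. Also $|\partial_ha_\rho|\le C$, so $Xa_\rho\ge-Cs$. For small $s$ the form is positive definite in both cases, as required.

\emph{Step 5: degree.} By \eqref{eq:x0}, we may decrease $s$ so that $z$ is a diffeomorphism on $\overline{B_s(x_0)}$. By (c), the maps $w_\rho$ are bounded in $W^{1,2+\gamma}(B_s(x_0))$. By Fatou's lemma and the Sobolev embedding, a subsequence converges uniformly to $w$ on some sphere $\partial B_t(x_0)$ with $t<s$. For small $\rho$ the continuous map $z_\rho$ therefore has degree $\pm1$ on $B_t(x_0)$ with respect to $z(x_0)\in P$. So it attains this value, which contradicts Step 3.
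\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Enumerate as $(U_j,I_j)$, $j\ge1$, all pairs consisting of a ball in $B$ with rational centre and radius and an arc with rational endpoints. Start from an admissible $G_0$ and put $\tau_0=1$.

Suppose that $G_0,\dots,G_{j-1}$ and $\tau_0,\dots,\tau_{j-1}$ have been chosen. Lemma \ref{lem:step} gives an admissible $G_j$, which is $(\tau_{j-1}/2)$-close to $G_{j-1}$, and all of whose minimizers visit $I_j$ in $U_j$. Choose $0<\tau_j\le\tau_{j-1}/2$ so small that the minimizers of every map $\tau_j$-close to $G_j$ also visit $I_j$ in $U_j$.

The maps $G_j$ converge uniformly to a Lipschitz map $G$. We have $\sum_{i\ge j}\tau_i/2\le\tau_j$, and $\mm$ is lower semicontinuous by Lemma \ref{lem:stab}. Hence $G$ is $\tau_j$-close to $G_j$ for every $j$. So a $G$-minimizer $w$ visits every arc in every ball. The minimizer $u=(\iota,G)\circ w:B\to\MN_G$ thus has a component whose essential range, on every open set, is a whole circle. No representative of $u$ is continuous at any point.
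\end{proof}

\appendix

\section{$Q$-valued functions}\label{app:Q}

We refer to \cite{DS} for the space $(\A_Q(\R^m),\G)$ and its Sobolev maps. There are a bi-Lipschitz embedding $\bxi:\A_Q(\R^m)\to\R^n$ and a Lipschitz map $\brho:\R^n\to\A_Q(\R^m)$ with $\brho\circ\bxi=\mathrm{id}$. Their constants depend on $m$ and $Q$ \cite[Theorem 2.1]{DS}.

Up to a null set, the domain of a Sobolev map $u$ is a countable union of measurable sets on which $u$ has a Lipschitz selection, by \cite[Proposition 2.5]{DS} and \cite[Lemma 1.1]{DS2}. The $Du_l$ are the approximate differentials of these selections. Consequently, for a Lipschitz map $\Pi$, the map $\Pi(u)=\sum_l\llbracket\Pi(u_l)\rrbracket$ satisfies $e(\Pi(u))\le(\Lip\Pi)^p\,e(u)$.

The constants in the next two lemmas do not depend on $m$.

\begin{lemma}\label{lem:poinc}
Let $u\in W^{1,p}(B_1,\A_Q(\MN))$ and $p^*=pN/(N-1)$. There is $T\in\A_Q(\MN)$ such that, with $C=C(N,p)$,
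\[
\|\G(u,T)\|_{L^1}\le C\|Du\|_{L^1},\qquad\|\G(u,T)\|_{L^{p^*}}\le C\|Du\|_{L^p}.
\]
\end{lemma}

\begin{proof}
Integration along segments gives $\int_{B_1}\int_{B_1}\G(u(x),u(y))\,dx\,dy\le C\|Du\|_{L^1}$. So the first inequality holds with $T=u(y)$ for a suitable $y$. The second follows from the first and from Sobolev's inequality for the function $\G(u,T)$, whose gradient is bounded by $|Du|$.
\end{proof}

\begin{lemma}\label{lem:contr}
For every $T\in\A_Q(\R^m)$ there is a map $H:[0,1]\times\A_Q(\R^m)\to\A_Q(\R^m)$ with $H(0,S)=T$, $H(1,S)=S$ and
\[
\G\bigl(H(t,S),H(t',S')\bigr)\le C(Q)\bigl(\G(S,S')+|t-t'|\,\G(S,T)\bigr).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection onto the linear span $V$ of the points of $T$, so that $\dim V\le Q$. For $t\ge\frac12$ let $H(t,\cdot)$ apply the linear map $\pi+(2t-1)(I-\pi)$ to each point. For $t\le\frac12$ put
\[
H(t,S)=\brho_V\bigl(2t\,\bxi_V(\pi(S))+(1-2t)\,\bxi_V(T)\bigr),
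\]
where $\bxi_V$ and $\brho_V$ are Almgren's maps for $\A_Q(V)$. Their constants depend only on $Q$, and the estimate follows.
\end{proof}

\section{An entropy bound for finite sets}\label{app:ent}

Let $\gamma_s(x)=(2\pi s^2)^{-N/2}e^{-|x|^2/(2s^2)}$.

\begin{lemma}\label{lem:ent}
Let $S\subset\overline{B_1}\subset\R^N$ consist of $n\ge1$ points with mutual distances at least $r$, where $0<r\le1$. For an integer $0\le d<N$ put
\[
\beta(s)=\frac1{ns^2}\int_{\R^N}\inf_W\sum_{y\in S}\gamma_s(x-y)\dist(y,W)^2\,dx,
\]
where $W$ runs over the affine $d$-planes. Then $\beta\le N$ and
\[
\log n\le d\log\frac1r+2\int_r^1\beta(s)\,\frac{ds}s+C(N).
\]
\end{lemma}

\begin{proof}
Let $t=s^2$ and $f(x,t)=\frac1n\sum_y\gamma_s(x-y)$, so that $\partial_tf=\frac12\Delta f$. Define
\[
H(t)=-\int f\log f-\frac N2\log(2\pi et),\qquad J(t)=\int f|D\log f|^2 .
\]
All derivatives of $\log f$ grow at most polynomially in $x$. Integration by parts gives the classical identities (see for instance \cite{Vil})
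\[
H'=\frac12\Bigl(J-\frac Nt\Bigr),\qquad J'=-\int f|D^2\log f|^2 .
\]

Put $\Gamma=I+tD^2\log f$. Direct differentiation shows that $t\Gamma(x,t)$ is the covariance matrix of the probability measure on $S$ with weights $\gamma_s(x-y)/(nf(x,t))$. Let $\lambda_1\ge\dots\ge\lambda_N\ge0$ be the eigenvalues of $\Gamma$. The least mean square distance of this measure to a $d$-plane is $t\sum_{i>d}\lambda_i$. Hence
\[
\beta(s)=\int f\sum_{i>d}\lambda_i\ \le\ M(t):=\int f\tr\Gamma=N-tJ\le N .
\]
The two identities become
\[
tH'=-\frac M2,\qquad tM'=-tJ+\int f|\Gamma-I|^2=\int f\tr\Gamma^2-M .
\]
Since $2\lambda-\lambda^2\le\min(1,2\lambda)$, it follows that
\[
-t\,(2H+M)'=\int f\tr(2\Gamma-\Gamma^2)\le d+2\beta(\sqrt t).
\]
Integrating against $dt/t$ over $[r^2,1]$ and using $0\le M\le N$, we obtain
\[
H(r^2)\le H(1)+\frac N2+d\log\frac1r+2\int_r^1\beta(s)\,\frac{ds}s .
\]

The separation of the points gives $f(\cdot,r^2)\le C(N)/(nr^N)$, and so $H(r^2)\ge\log n-C(N)$. At $t=1$, Jensen's inequality gives $-\int f\log f\le-\int f\log\gamma_1$. Since $S\subset\overline{B_1}$, this yields $H(1)\le\frac12$.
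\end{proof}

\end{document}
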